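\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\Sa}{\mathcal{S}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\KK}{\mathrm{K}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\git}{/\!\!/}
\newcommand{\HOM}{\mathcal{H}om}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Perf}{Perf}

\title[NCRs for symmetric stacks]{A short construction of noncommutative resolutions for symmetric stacks}
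\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of P\u{a}durariu's theorem that the good moduli space $X$ of a symmetric stack $\X$ with $\dim\X=\dim X$ has a noncommutative resolution $\D(\X)\subset D^b(\X)$, which is admissible in the Kirwan resolution. The proof uses neither the decompositions of \v{S}penko--Van den Bergh nor the window theorem. We also show that the decompositions of cohomology and K-theory stated alongside this theorem fail in general, and we prove the K-theoretic one for representations of connected groups.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Noncommutative resolutions}
Let $V$ be a symmetric representation of a reductive group $G$, meaning that opposite weights occur in it equally often. \v{S}penko--Van den Bergh \cite{SvdB1} built noncommutative resolutions (NCRs) of $V\git G$ from vector bundles on $V/G$ with weights in a polytope. P\u{a}durariu \cite{P} extended this to good moduli spaces, with the aim of categorifying intersection cohomology. We reprove his theorem from standard facts about reductive groups and stacks.

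\subsection{NCRs for good moduli spaces}
Let $\X$ be a smooth stack over $\C$ with a good moduli space $\pi:\X\to X$, where $X$ is a variety and $\pi$ has affine diagonal. The stack is \textit{symmetric} if the tangent space at every closed point is a symmetric representation of the stabilizer. For a map $\lambda:B\C^*\to\X$, let $n_\lambda$ be the weight of the determinant of the positive weight part of $\lambda^*\mathbb{L}_\X$.

Let $\D(\X)\subset D^b(\X)$ be the category of complexes $\F$ such that, for every $\lambda$, the weights of $\lambda^*\F$ lie in $[-n_\lambda/2,\,n_\lambda/2]$. Let $\A(\X)\subset D^b(\X)$ be generated by the complexes $p_*q^*\E$, where
\[\Z\xleftarrow{q}\Sa\xrightarrow{p}\X\]
is an attracting stack with its fixed stack, and $\E\in D^b(\Z)$ has weights $<-n_\lambda/2$; see Subsection \ref{attr}. The following is \cite[Theorem 1.1]{P}, together with the Kirwan embedding proved there.

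\begin{thm}\label{main}
Let $\X$ be a symmetric stack with $\dim\X=\dim X$.
\begin{enumerate}
\item[(a)] There are semi-orthogonal decompositions
\[D^b(\X)=\langle\A(\X),\D(\X)\rangle=\langle\D(\X),\A(\X)^\vee\rangle,\]
and $\pi_*\HOM(D,A)=0$ for $D\in\D(\X)$ and $A\in\A(\X)$.
\item[(b)] Let $f:Y\to\X$ be the Kirwan resolution. Then $f^*:\D(\X)\to D^b(Y)$ is fully faithful and has both adjoints.
\item[(c)] The functor $\pi^*$ sends $\Perf(X)$ to $\D(\X)$, and $\pi_*\pi^*\cong\mathrm{id}$.
\end{enumerate}
Thus $\D(\X)$ is an NCR of $X$ which is admissible in $D^b(\X)$, and its complement is generated by complexes supported on attracting stacks.
\end{thm}

The proof rests on two elementary facts. First, a complex with negative weights on an attracting locus has no cohomology (Proposition \ref{neg}). This gives both the orthogonality in (a) and the full faithfulness in (b). Second, a Koszul complex moves any weight strictly closer to the polytope (Proposition \ref{gen}). This gives generation. The adjoints in (b), and the inequality $n_\lambda\geq0$ needed for (c), are then deduced from (a).

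\subsection{Cohomology and K-theory}\label{introK}
Use rational coefficients, and let $\mathbf{B}\subset\HH^\cdot(\X)$ and $\mathbf{B}\KK_\cdot\subset\KK_\cdot(\X)$ be spanned by the images of $p_*q^*$ for all attracting stacks other than $\X$. Under the hypotheses above, \cite[Theorems 1.2 and 1.3]{P} assert that
\begin{equation}\label{claims}
\HH^\cdot(\X)=\mathbf{P}^{\leq0}\HH^\cdot(\X)\oplus\mathbf{B},\qquad
\KK_\cdot(\X)=e\,\KK_\cdot(\D(\X))\oplus\mathbf{B}\KK_\cdot .
\end{equation}
Here $\mathbf{P}$ is the perverse filtration of $\pi$, and $e$ is an idempotent endomorphism of the rational noncommutative motive of $\D(\X)$. Neither assertion holds in this generality. In Section \ref{dec} we give a stack for which the first fails, and the second fails for every $e$. We also prove the second for $V/G$ with $G$ connected. For valid global decompositions of cohomology, see \cite{BDIKP, HK}.

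\subsection{Previous work}
The proof in \cite{P} imports the local case of (a) from \cite{SvdB2}. For (b), it applies the window theorem \cite{HL3} to a $\Theta$-stratification of each Kirwan blow-up. Bu--P\u{a}durariu--Toda \cite{BPT} have since obtained a decomposition much finer than (a), given a norm on the graded points of $\X$. Both \cite{SvdB2} and \cite{BPT} decompose the complement of $\D(\X)$ into smaller categories of the same kind. We never analyze the complement, and we need no global norm or stratification. We also prove two facts which \cite{P} uses without proof: that stable points exist, and that $n_\lambda\geq0$.

Several of the ideas are borrowed. Reducing weights by Koszul complexes and Bott's theorem is due to \cite{SvdB1}, see also \cite{HLS}, and ordering such a reduction by a Euclidean norm underlies \cite{BPT}. Gluing by Brown representability follows \cite[Section 3.5]{SvdB2}. The local cohomology argument in Proposition \ref{step} is Teleman's \cite{Te}, see also \cite{HL1}. Comparing weights one blow-up at a time is the strategy of \cite{P}. For Cohen--Macaulay NCRs of global quotients, the Kirwan embedding is due to \cite{SvdB3}.

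\section{Preliminaries}

\subsection{Conventions and notations}
Functors between derived categories are derived. We write $D_{\mathrm{qc}}$ for the unbounded quasi-coherent derived category and $D^b$ for the bounded coherent one. On a smooth stack the objects of $D^b$ are perfect, and $\F^\vee$ is the dual of $\F$. The subcategory \textit{generated} by some objects is the smallest triangulated subcategory which contains them and is closed under direct summands.

A reductive group $G$ may be disconnected. Fix a maximal torus and a Borel subgroup $T\subset B\subset G^\circ$, the roots of $B$ being negative. Let $W$ be the Weyl group of $G^\circ$, $M$ the weight lattice, and $\rho$ the half sum of the positive roots. For a cocharacter $\lambda$, the groups $G^\lambda\subset G^{\lambda\geq0}$ are its centralizer and its attracting subgroup. The subspaces $V^\lambda$, $V^{\lambda>0}$, $V^{\lambda\geq0}$ of a representation are defined by the sign of the weights, and $\langle\lambda,V\rangle$ is the weight of $\det V$.

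Bott's theorem says that $R\Ind_B^{G^\circ}\chi$ vanishes unless $\chi'=w(\chi+\rho)-\rho$ is dominant for some $w\in W$. In that case it is a shift of the irreducible representation of highest weight $\chi'$.

\subsection{Semi-orthogonal decompositions and NCRs}\label{sod}
Let $\mathcal{C},\mathcal{C}'$ be triangulated subcategories with $\Hom(\mathcal{C},\mathcal{C}')=0$. The objects $\F$ which fit in a triangle $C\to\F\to C'$ with $C\in\mathcal{C}$, $C'\in\mathcal{C}'$ form a triangulated subcategory $\langle\mathcal{C}',\mathcal{C}\rangle$, and the triangle is unique and functorial. In particular, this subcategory is idempotent complete if $\mathcal{C}$ and $\mathcal{C}'$ are.

Let $\mathcal{C}$ be generated by a set of compact objects in a triangulated category $\mathcal{T}$ with direct sums, and let $\widehat{\mathcal{C}}$ be its closure under sums and cones. By Neeman \cite[Lemma 2.2]{N1}, \cite[Theorem 4.1]{N2}, we have $\mathcal{T}=\langle\mathcal{C}^\perp,\widehat{\mathcal{C}}\rangle$, and the compact objects of $\widehat{\mathcal{C}}$ lie in $\mathcal{C}$.

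A category $\mathcal{D}$ is an \textit{NCR} of $X$ in the sense of \cite{P} as soon as the following hold. It is admissible in $D^b(Y)$ for a smooth Deligne--Mumford stack $Y$ proper over $X$, and there are adjoint functors $\Perf(X)\to\mathcal{D}\to D^b(X)$ whose composite is the inclusion.

\subsection{Good moduli spaces}\label{charts}
Let $x\in\X$ be a closed point with stabilizer $G$ and tangent space $V$. By \cite[Theorems 1.2 and 4.12]{AHR}, there is an affine scheme $U$ which is an \'etale neighborhood both of $\pi(x)\in X$ and of $0\in V\git G$, with
\[\U:=U\times_X\X\cong U\times_{V\git G}V/G.\]
We call $\U$ a \textit{chart}; finitely many charts cover $\X$. A chart is the quotient of a smooth affine scheme by $G$. Hence vector bundles on it are projective objects, and the bundles $\OO\otimes\Gamma$, for representations $\Gamma$ of $G$, generate $D^b(\U)$. On charts $\pi_*$ takes $G$-invariants, so it preserves coherence and commutes with sums and flat base change. In particular, perfect complexes are compact in $D_{\mathrm{qc}}(\X)$.

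A map $B\C^*\to V/G$ is given by a cocharacter $\lambda$ and a fixed vector, and it pulls $\mathbb{L}$ back to $[V^*\to\g^*]$. Since $\g$ is symmetric, $\X$ is symmetric if and only if the class of $\lambda^*\mathbb{L}_\X$ in $\KK_0(B\C^*)$ is self-dual for every $\lambda$. In that case, on a chart,
\[n_\lambda=n_{-\lambda}=\langle\lambda,V^{\lambda>0}\rangle-\langle\lambda,\g^{\lambda>0}\rangle.\]

\begin{prop}\label{stable}
If $\X$ is symmetric and $\dim\X=\dim X$, there is a dense open $X^s\subset X$ over which all stabilizers are finite.
\end{prop}

\begin{proof}
Take a chart at a closed point with $\dim G$ minimal, and write $V=V^{G^\circ}\oplus N$. No nonzero $v\in N$ has a closed orbit, since a general multiple of $v$ would give a closed point of $\X$ with a stabilizer of smaller dimension. So $N\git G$ is a point, $\dim X=\dim V^{G^\circ}$, and the hypothesis reads $\dim N=\dim G$. By the Hilbert--Mumford criterion, $N$ is a finite union of sets $G^\circ\cdot N^{\lambda>0}$ with $N^{\lambda>0}$ stable under $B$. As $N$ is symmetric,
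\[\dim G=\dim N\leq\tfrac12\dim N+\dim G^\circ/B=\dim G-\tfrac12\dim T.\]
Thus $G$ is finite, and we take for $X^s$ the image of $U$.
\end{proof}

\subsection{Attracting stacks}\label{attr}
Let $\Theta=\C/\C^*$. The \textit{attracting stacks} $\Sa$ and the \textit{fixed stacks} $\Z$ are the connected components of $\Map(\Theta,\X)$ and $\Map(B\C^*,\X)$. The maps $q$ and $p$ are evaluation at $0$ and at $1$. For $V/G$ they are
\[V^\lambda/G^\lambda\xleftarrow{q}V^{\lambda\geq0}/G^{\lambda\geq0}\xrightarrow{p}V/G,\]
with $\lambda$ running over conjugacy classes of cocharacters \cite[Section 1.4]{HL2}.

A map from $\Theta\times S$ or $B\C^*\times S$ to a scheme factors uniquely through $S$. So $p$ and $q$ are maps over $X$, and both mapping stacks commute with base change on $X$. By the description on charts, $\Sa$ and $\Z$ are smooth, hence irreducible. Their preimages over a chart therefore have finitely many components, because each component meets the finite fiber over the generic point. It follows that $p$ is proper and $\Z$ is of finite type. Complexes on $\Z$ split according to weight, and $n_\lambda$ is constant for $\lambda\in\Z$.

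\subsection{A vanishing result}
Let $\lambda$ be a cocharacter of $G$, and let $Z$ be a smooth $G^\lambda$-scheme of finite type on which $\lambda$ acts trivially. Let $q:S\to Z$ be a $G^{\lambda\geq0}$-equivariant map which is, $\lambda$-equivariantly, a vector bundle with positive weights.

\begin{prop}\label{neg}
If $\F\in D^b(S/G^{\lambda\geq0})$ and $\F|_Z$ has negative $\lambda$-weights, then $\HH^\cdot(S/G^{\lambda\geq0},\F)=0$.
\end{prop}

\begin{proof}
Assume $\F\neq0$, and let $w$ be the largest weight in the cohomology of $q_*\F$. The ideal of the zero section has negative weights, so $q_*\F\to\F|_Z$ is an isomorphism in weight $w$. Thus $w<0$, and $\HH^\cdot(S,\F)$ has negative weights. The cohomology of the stack is the $G^\lambda$-invariant part of the Lie algebra cohomology of $\g^{\lambda>0}$ with coefficients in $R\Gamma(S,\F)$. As $\bigwedge^\cdot(\g^{\lambda>0})^*$ has weights $\leq0$, nothing is invariant under $\lambda$.
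\end{proof}

\section{Noncommutative resolutions of good moduli spaces}

In this section $\X$ is symmetric. The equality $\dim\X=\dim X$ is used only from Subsection \ref{kirwan} on.

\subsection{Local case}
Let $V$ be a symmetric representation of $G$. Call a representation $\Gamma$ \textit{small} if its $\lambda$-weights lie in $[-n_\lambda/2,n_\lambda/2]$ for every cocharacter $\lambda$. There are finitely many small irreducible representations. Let $P\in\D(V/G)$ be the sum of the corresponding bundles $\OO\otimes\Gamma$; a priori it may be zero.

\begin{prop}\label{gen}
The category $D^b(V/G)$ is generated by $P$ and $\A(V/G)$.
\end{prop}

\begin{proof}
For $\chi\in M$, let $P_\chi=\OO\otimes R\Ind_B^G\chi$ be the pushforward of $\OO\otimes\chi$ along $V/B\to V/G$. Every irreducible representation is a summand of some $\Ind_B^G\chi$, so it suffices to generate the $P_\chi$.

Use a $W$-invariant rational inner product to identify $M_\mathbb{R}$ with its dual. List the nonzero weights of $V$, with multiplicity, as $\pm\beta_1,\dots,\pm\beta_m$, and set
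\[\Sigma=\sum_i\left[-\tfrac12,\tfrac12\right]\beta_i,\qquad
h(\mu)=\max_{z\in\Sigma}\,\langle\mu,z\rangle=\tfrac12\sum_i|\langle\mu,\beta_i\rangle|.\]
The polytope $\Sigma$ is $W$-invariant, and for a dominant cocharacter $\mu$ we have
\begin{equation}\label{support}
n_\mu/2=h(\mu)-\langle\mu,\rho\rangle.
\end{equation}
We use induction on the distance $d(\chi)$ from $\chi+\rho$ to $\Sigma$, which takes finitely many values below any bound. By Bott's theorem we may assume that $\chi$ is dominant.

Suppose that $d(\chi)=0$. By \eqref{support}, $\langle\mu,\chi\rangle\leq n_\mu/2$ for all dominant $\mu$. The same bound holds for every weight of $\Ind_B^{G^\circ}\chi$, since $\chi$ is the highest one. As $n_\mu$ is invariant under conjugation by $G$ and under $\mu\mapsto-\mu$, the representation $\Ind_B^G\chi$ is small.

Suppose that $d(\chi)>0$, and write $\chi+\rho=z+\mu$ with $z$ the nearest point of $\Sigma$. Recall that
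\begin{equation}\label{nearest}
\text{$y\in\Sigma$ is the point nearest to $y+\mu$}\iff\langle\mu,y\rangle=h(\mu).
\end{equation}
Comparing $z$ with its reflection in a root $\alpha$ gives $\langle\mu,\alpha\rangle\langle z,\alpha\rangle\geq0$. Since $z+\mu$ is strictly dominant, $\mu$ is dominant. It is rational, because $z$ is the projection of $\chi+\rho$ to the affine span of a face. Choose $k>0$ such that $\lambda=-k\mu$ is a cocharacter. Then $B\subset G^{\lambda\geq0}$. Moreover $\langle\mu,\chi+\rho\rangle=h(\mu)+|\mu|^2$, so \eqref{support} gives $\langle\lambda,\chi\rangle<-n_\lambda/2$. Hence the pushforward of $\OO\otimes\chi$ along $V^{\lambda\geq0}/B\to V/G$, namely
\[K=p_*q^*\big(\OO\otimes R\Ind_{B\cap G^\lambda}^{G^\lambda}\chi\big),\]
lies in $\A(V/G)$.

Choose the signs so that $\langle\mu,\beta_i\rangle\geq0$ for all $i$, and let $J$ be the set of indices where the inequality is strict. The weights of $V/V^{\lambda\geq0}$ are the $\beta_i$ with $i\in J$. Filter the terms of the Koszul resolution of $V^{\lambda\geq0}\subset V$ by characters of $B$, twist by $\chi$, and push forward. This exhibits the cone of $P_\chi\to K$ as an iterated extension of shifts of the complexes
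\[P_{\chi-\sigma_I},\qquad\sigma_I=\sum_{i\in I}\beta_i,\qquad\emptyset\neq I\subset J.\]
Write $z=\sum t_i\beta_i$ with $|t_i|\leq\frac12$. By \eqref{nearest}, $t_i=\frac12$ for $i\in J$, so $y=z-\sigma_I$ still lies in $\Sigma$. We have $\chi-\sigma_I+\rho=y+\mu$ and $\langle\mu,y\rangle<h(\mu)$. By \eqref{nearest} again, $d(\chi-\sigma_I)<|\mu|=d(\chi)$, and the induction applies.
\end{proof}

We also write $P$ for its pullback to a chart.

\begin{prop}\label{local}
For a chart $\U$, we have $D^b(\U)=\langle\A(\U),\D(\U)\rangle=\langle\D(\U),\A(\U)^\vee\rangle$, and $P$ generates $\D(\U)$.
\end{prop}

\begin{proof}
For $\F\in\D(\U)$ and a generator $p_*q^*\E$ of $\A(\U)$, Proposition \ref{neg} gives
\[\Hom^\cdot(\F,p_*q^*\E)=\HH^\cdot(\Sa,p^*\F^\vee\otimes q^*\E)=0.\]
By Proposition \ref{gen} and flat base change, $P$ and $\A(\U)$ generate $D^b(\U)$. So the subcategory of $\D(\U)$ generated by $P$ is the whole left orthogonal of $\A(\U)$, and it equals $\D(\U)$. This gives the first decomposition. The second is its dual, as $\D(\U)^\vee=\D(\U)$.
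\end{proof}

\subsection{Global case}
Every map $B\C^*\to\X$ lifts to a chart of a given cover, so membership in $\D(\X)$ can be tested on charts. For $\A(\X)$ we have the following.

\begin{prop}\label{restrict}
For a chart $u:\U\to\X$, the category $\A(\U)$ is generated by $u^*\A(\X)$.
\end{prop}

\begin{proof}
Flat base change gives $u^*\A(\X)\subset\A(\U)$. Let $\Z$ be a fixed stack of $\X$, and consider the affine map $v:U\times_X\Z\to\Z$. Its source is a finite union of quotients of smooth affine schemes by reductive groups. Vector bundles on it are therefore projective, and those of weight $w$ generate the complexes of weight $w$. Let $\E$ be such a bundle. The counit $v^*v_*\E\to\E$ is surjective, so $v^*\E'\to\E$ is surjective for some coherent subsheaf $\E'\subset v_*\E$, which again has weight $w$. This surjection splits. Hence $p_*q^*\E$ is a summand of $u^*p_*q^*\E'$.
\end{proof}

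\begin{proof}[Proof of Theorem \ref{main}(a)]
The vanishing of $\pi_*\HOM(D,A)$ is checked on charts, where it follows from Proposition \ref{local}. Let $\F\in D^b(\X)$. Applying Subsection \ref{sod} to $\mathcal{C}=\A(\X)^\vee\subset D_{\mathrm{qc}}(\X)$ gives a triangle
\[C\to\F\to\F',\qquad C\in\widehat{\mathcal{C}},\quad\F'\in\mathcal{C}^\perp.\]
By the projection formula, $\A(\X)$ is stable under tensoring with $\pi^*\Perf(X)$. Perfect complexes generate $D_{\mathrm{qc}}(X)$ \cite{N2}, so $\pi_*(A\otimes\F')=0$ for all $A\in\A(\X)$.

Let $u:\U\to\X$ be a chart. By flat base change and Proposition \ref{restrict}, $u^*\F'$ is right orthogonal to $\A(\U)^\vee$, while $u^*C$ lies in the closure of $\A(\U)^\vee$ under sums and cones. By uniqueness, the restricted triangle is the one given by Proposition \ref{local}. Thus $\F'\in\D(\X)$. Then $C$ is perfect, hence compact, hence in $\mathcal{C}$. This proves the second decomposition, and the first is its dual.
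\end{proof}

\subsection{The Kirwan resolution}\label{kirwan}
Assume now that $\dim\X=\dim X$. By Proposition \ref{stable}, $\X$ is properly stable in the sense of Edidin--Rydh. Their theorem \cite[Theorem 2.11]{ER} gives a sequence of smooth stacks
\[Y=\X_r\to\cdots\to\X_0=\X\]
whose good moduli spaces are iterated blow-ups of $X$, with $Y$ a Deligne--Mumford stack proper over $X$. The composite $f:Y\to\X$ is the Kirwan resolution.

Each map $g:\X_{k+1}\to\X_k$ is the saturated blow-up of the smooth locus where the stabilizer has maximal dimension, and saturated blow-ups commute with \'etale base change on the good moduli space \cite[Section 3]{ER}. So $g$ is an isomorphism away from the image of the center in the good moduli space. On a chart at a closed point of the center, it is a base change of
\[V'/G\to V/G,\qquad V=V^{G^\circ}\oplus N,\qquad V'=V^{G^\circ}\times\mathrm{Tot}_{\PP(N)^{\mathrm{ss}}}\OO(-1).\]

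\begin{prop}\label{step}
If $\X_k$ is symmetric, then so is $\X_{k+1}$, and $g^*$ restricts to a fully faithful functor $\D(\X_k)\to\D(\X_{k+1})$.
\end{prop}

\begin{proof}
Let $\lambda$ fix a point of $V'$ lying over $[v]\in\PP(N)^{\mathrm{ss}}$. Some invariant form of positive degree is nonzero at $v$, so $\lambda$ fixes $v$. The tangent space of $V'$ at the point is then
\[V^{G^\circ}\oplus\Hom(\C v,N/\C v)\oplus\C v\cong V\]
as a representation of $\lambda$. Thus $\mathbb{L}_{\X_{k+1}}$ and $g^*\mathbb{L}_{\X_k}$ have the same class along every map from $B\C^*$. It follows that $\X_{k+1}$ is symmetric and that $g^*\D(\X_k)\subset\D(\X_{k+1})$.

For full faithfulness, we show that $\E\to g_*g^*\E$ becomes an isomorphism after pushforward to the good moduli space, where $\E=\HOM(\F,\F')$ and $\F,\F'\in\D(\X_k)$. This is checked on charts, where Proposition \ref{local} lets us take $\F=\F'=P$. By flat base change, it suffices to prove
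\[\HH^\cdot(V'/G,\OO\otimes\Gamma)=(\C[V]\otimes\Gamma)^G\]
for every $\Gamma$ whose $\lambda$-weights are at most $n_\lambda$ for all $\lambda$. We may assume that $G$ is connected. The left side is
\[\C[V^G]\otimes\bigoplus_{d\geq0}\HH^\cdot(\PP(N)^{\mathrm{ss}},\OO(d)\otimes\Gamma)^G,\]
and the same expression with $\PP(N)$ in place of $\PP(N)^{\mathrm{ss}}$ is the right side. So we must show that $\OO(d)\otimes\Gamma$ has no invariant local cohomology along the unstable locus.

By Hesselink and Kirwan \cite{He}, \cite[Sections 12--13]{Ki}, the unstable locus is a finite union of smooth strata, each closed in the complement of the preceding ones, of the form $G\times^{G^{\lambda\geq0}}S$. Here $\lambda$ is a cocharacter with weight spaces $N_i\subset N$, and $S\subset\PP(\bigoplus_{i\geq a}N_i)$ is the preimage under projection of a nonempty $G^\lambda$-stable open $Z\subset\PP(N_a)$, for some $a>0$.

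Let $\mathcal{N}$ be the normal bundle of such a stratum. The local cohomology sheaf along it sits in one degree and has an exhaustive filtration with graded pieces
\begin{equation}\label{pieces}
\OO(d)\otimes\Gamma\otimes\mathrm{Sym}^j\mathcal{N}\otimes\det\mathcal{N},\qquad j\geq0.
\end{equation}
On $Z$, the bundle $\OO(1)$ has weight $-a$, and $\mathcal{N}$ is the quotient of $\OO(1)\otimes\bigoplus_{i<a}N_i$ by a subbundle $\OO\otimes\g^{\lambda<0}$. So $\mathcal{N}|_Z$ has negative weights, and $\det\mathcal{N}|_Z$ has weight
\[-\sum_{i<a}(a-i)\dim N_i+\langle\lambda,\g^{\lambda>0}\rangle
<\sum_{i<0}i\dim N_i+\langle\lambda,\g^{\lambda>0}\rangle=-n_\lambda.\]
The inequality is strict because $N_{-a}\neq0$ by symmetry. Hence the bundles \eqref{pieces} have negative weights on $Z$. By Proposition \ref{neg}, they have no cohomology on $S/G^{\lambda\geq0}$.
\end{proof}

\subsection{NCR}

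\begin{proof}[Proof of Theorem \ref{main}(b)]
Full faithfulness follows from Proposition \ref{step}. The categories $\D(\X)$ and $D^b(Y)$ are self-dual and $f^*$ commutes with duality, so it suffices to find a right adjoint. Let
\[\mathcal{T}=\langle\D(\X)^\perp,\D(\X)\rangle\subset D_{\mathrm{qc}}(\X).\]
This triangulated subcategory contains $D^b(\X)$ by (a). We show that it contains $f_*\F$ for every $\F\in D^b(Y)$; the $\D(\X)$-component of $f_*\F$ is then the adjoint.

Since $f$ is representable, $f_*\F$ is bounded, and it is enough to treat one of its cohomology sheaves $\M$. Fix a finite cover by charts. On each chart $P$ is projective, so $\Hom(P,\M|_\U)$ is a cohomology group of $f^*P^\vee\otimes\F$ on $U\times_XY$. It is finitely generated over $\OO(U)$, because $Y$ is proper over $X$. The sheaf $\M$ is the filtered union of its coherent subsheaves, so one of them, $\M_0$, satisfies $\Hom(P,\M_0|_\U)=\Hom(P,\M|_\U)$ on all charts of the cover. As $P$ is projective and generates $\D(\U)$, we get $\pi_*\HOM(D,\M/\M_0)=0$ for all $D\in\D(\X)$. Thus $\M_0$ and $\M/\M_0$ lie in $\mathcal{T}$, and so does $\M$.
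\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(c)]
Over $X^s$, every map $\lambda$ from $B\C^*$ is trivial, so all its weights are zero and $n_\lambda=0$. Hence the objects of $\A(\X)$ vanish over $X^s$. The $\D(\X)$-component $D$ of $\OO_\X$ therefore agrees with $\OO_\X$ on a dense open substack. Its support is closed, so it is all of $\X$, and $\lambda^*D\neq0$ for every $\lambda$. The interval $[-n_\lambda/2,n_\lambda/2]$ is thus nonempty, and so it contains $0$. Complexes pulled back from $X$ have weight $0$, so they lie in $\D(\X)$. Finally, $\pi_*\pi^*\cong\mathrm{id}$ by the projection formula and $\pi_*\OO_\X=\OO_X$.
\end{proof}

\begin{rem}
Parts (a) and (b) also hold for the categories $\D_\ell$ and $\A_\ell$ of \cite{P}, in which all bounds are shifted by the weight of $\lambda^*\ell$ for some $\ell\in\mathrm{Pic}(\X)_\mathbb{R}$. After shrinking a chart, $\ell$ is given by a real character $\delta$ of $G$. In Proposition \ref{gen}, replace $\chi+\rho$ by $\chi+\rho-\delta$. Take for $-\lambda$ a cocharacter close in direction to $\mu$, with the same signs as $\mu$ on the roots and on the $\beta_i$. Duality now exchanges $\ell$ and $-\ell$, so $\A^\vee$ becomes $\A_{-\ell}^\vee$. Nothing else changes.
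\end{rem}

\section{The decompositions of cohomology and K-theory}\label{dec}

We use the notation of Subsection \ref{introK}.

\subsection{The global case}
Let $C$ be an elliptic curve, and choose $a,b\in C$ with $a-b$ of infinite order. Let $s$ be the canonical section of $L=\OO(a+b)$, and define
\[\X=\{(x,y)\in\mathrm{Tot}(L\oplus\OO_C)\mid xy=s\}/\C^*,\]
where $\C^*$ acts with weights $1$ and $-1$. This stack is smooth, with good moduli space $C$, and $\pi$ is an isomorphism away from $a$ and $b$. The tangent weights at the two fixed points are $\pm1$, so $\X$ is symmetric. The open substack $\{y\neq0\}$ gives a section of $\pi$, so $\pi^*$ is injective in cohomology and in K-theory.

\begin{prop}
For this stack, $\mathbf{P}^{\leq0}\HH^\cdot(\X)\cap\mathbf{B}\neq0$. Further, there is no idempotent $e$ with $\KK_0(\X)=e\,\KK_0(\D(\X))\oplus\mathbf{B}\KK_0$.
\end{prop}

\begin{proof}
For $c\in\{a,b\}$, the divisor $\pi^{-1}(c)$ is the sum of the two coordinate axes, and each axis is an attracting stack. So the nonzero class $\pi^*[c]$ lies in $\mathbf{B}$. It also lies in $\mathbf{P}^{\leq0}$, because $\mathbb{Q}_C[1]$ is perverse and so its map to $\pi_*\mathbb{Q}_\X[1]$ factors through ${}^p\tau^{\leq0}$.

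On every chart we have $P=\OO$, so $\D(\X)=\pi^*D^b(C)$ by Proposition \ref{local}. Identify $\KK_0(\D(\X))$ with $\KK_0(C)$. The sheaf $\pi^*\OO_c$ is an extension of line bundles on the two axes, so its class lies in $\mathbf{B}\KK_0$. On the other hand, $\mathbf{B}\KK_0$ restricts to zero on $C\setminus\{a,b\}$. By localization, $\KK_0(C)\cap\mathbf{B}\KK_0$ is the span $Q$ of $[\OO_a]$ and $[\OO_b]$. The asserted decomposition would thus give $\KK_0(C)=e\,\KK_0(C)\oplus Q$, and $1-e$ would have finite rank.

Endomorphisms of the motive of $D^b(C)$ are classes in $\KK_0(C\times C)$ \cite{To}. A kernel $\mathcal{K}$ on $C\times C$ sends $[\OO_c]-[\OO_{c'}]$ to the class of rank zero with determinant $\det\mathcal{K}_c\otimes(\det\mathcal{K}_{c'})^{-1}$. So it acts on $\mathrm{Pic}^0(C)\subset\KK_0(C)$ through an endomorphism of the elliptic curve. Hence $1-e$ acts on the infinite dimensional space $\mathrm{Pic}^0(C)_\mathbb{Q}$ through the field $\mathrm{End}(C)_\mathbb{Q}$. Having finite rank, it acts by zero. The nonzero class $[\OO_a]-[\OO_b]$ then lies in both $e\,\KK_0(C)$ and $Q$, a contradiction.
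\end{proof}

The step of \cite{P} which fails is the reduction to the local case. On $V/G$, two attracting stacks with the same fixed stack have the same image. The two axes above do not.

\subsection{The linear case}
For representations, the second decomposition in \eqref{claims} follows directly from Proposition \ref{gen}. The idempotent below depends on a choice, and we do not compare it with the one in \cite{P}.

\begin{prop}
Let $\X=V/G$ with $G$ connected, $V$ symmetric and $\dim\X=\dim X$. There is an idempotent dg functor $e$ on $\D(\X)$ such that $\KK_\cdot(\X)=e\,\KK_\cdot(\D(\X))\oplus\mathbf{B}\KK_\cdot$.
\end{prop}

\begin{proof}
By homotopy invariance, $\KK_\cdot(\X)=\KK_\cdot(\C)\otimes\KK_0(\X)$, and likewise for the fixed stacks. Hence $\mathbf{B}\KK_\cdot=\KK_\cdot(\C)\otimes\mathbf{B}\KK_0$. In the proof of Proposition \ref{gen} we have $[K]=\sum_{I\subset J}(-1)^{|I|}[P_{\chi-\sigma_I}]$, and $[K]\in\mathbf{B}\KK_0$. By the same induction, the small irreducible representations span $\KK_0(\X)/\mathbf{B}\KK_0$. Choose a basis $\Lambda$ among them, and set
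\[e(\F)=\bigoplus_{\Gamma\in\Lambda}\Hom_G(\Gamma,\F|_0)\otimes(\OO\otimes\Gamma).\]
Then $e^2\cong e$, and the image of $e$ in K-theory is $\KK_\cdot(\C)\otimes\mathrm{span}\,\Lambda$. This is a complement to $\mathbf{B}\KK_\cdot$.
\end{proof}

\end{document}
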